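\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Hom}{\mathtt{Hom}}
\newcommand{\Ext}{\mathtt{Ext}}
\newcommand{\Tor}{\mathtt{Tor}}
\newcommand{\Ker}{\mathtt{Ker}}
\newcommand{\Mod}{\mathtt{Mod}}
\newcommand{\gr}{\mathtt{gr}\,}
\newcommand{\Dim}{\underline{\dim}\,}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bw}{\boldsymbol{w}}

\begin{document}
\title[The Calogero-Moser Correspondence for Non-Dynkin Quivers]{The Calogero-Moser Correspondence for All Non-Dynkin Quivers and All Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper compares two kinds of objects attached to a quiver $Q$ and a weight $\tau$: $(a)$ right ideals and projective modules over the deformed preprojective algebra $\Pi_\tau(Q)$ of \cite{CBH}; and $(b)$ points of the Nakajima varieties of $Q$ with one-dimensional framing.

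For the quiver with one loop, Berest and Wilson \cite{BW,BW1}, following \cite{CH,LB}, matched the ideal classes of the Weyl algebra with the points of the Calogero-Moser spaces. Baranovsky, Ginzburg and Kuznetsov extended this to extended Dynkin quivers, assuming that $\tau$ is \emph{regular}, i.e.\ orthogonal to no root (\cite{BGK}, Theorem~1.3.12). For the Weyl algebra and for cyclic quivers with regular weights, Berest, Chalykh and Eshmatov showed that the correspondence is induced by a functor $\Omega$ (\cite{BCE}, Theorems~1 and~5, based on \cite{BC,E}). As far as we know, these remain the most general results for quivers; see \cite{T} for a recent account, and \cite{BC2} for an extension to curves. Framed \emph{sheaves} are classified for all weights in the extended Dynkin case (\cite{BGK}, Theorem~1.3.10; see also \cite{GG} for $\tau=0$), but there the behaviour at infinity is part of the data.

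We prove that $\Omega$ gives a bijection for \emph{every} connected non-Dynkin quiver, tame or wild, and \emph{every} weight (Theorem~\ref{T1}). Its image is described intrinsically, and the vertices at which one has to frame are read off from the graph of $Q$. In the last section we deduce three classifications. The first is that of indecomposable projective modules, when $\tau$ is regular or $Q$ has no leaves. The second is that of all finitely generated projective modules over $\C\langle x_1,y_1,\dots,x_g,y_g\rangle/\langle\sum[x_k,y_k]-\tau\rangle$. The third is that of all right ideals of the deformations $O_\tau(\Gamma)$ of Kleinian singularities, for arbitrary $\Gamma$ and $\tau$.

For wild $Q$ the algebra $\Pi_\tau(Q)$ is not Noetherian, and the rank arguments of the papers above are not available. We keep their idea of extending a module to infinity, that is, of filtering it. We then improve the filtration by elementary modifications, as Langton \cite{La} does for families of vector bundles. The main new step is Proposition~\ref{Ptail}, which produces long sequences of such modifications by a dimension count.

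\section{The Calogero-Moser Correspondence}

\subsection{Deformed preprojective algebras}
Throughout, $Q$ is a finite connected quiver which is not of Dynkin type; loops and multiple arrows are allowed. Let $I$ be its vertex set, $\bar Q$ its double and $\Lambda=\C\bar Q$ the path algebra. Let $S=\bigoplus_{i\in I}\C e_i$, and let $E$ be the span of the arrows of $\bar Q$. Paths are composed from left to right, modules are right modules, and unadorned tensor products are over $S$. Put $(-1)^a=1$ for $a\in Q$ and $(-1)^a=-1$ for the reverse arrows. For $\tau\in\C^I=S$ set
$$
\rho=\sum_{a\in\bar Q}(-1)^a aa^*,\qquad A=\Pi_\tau(Q)=\Lambda/\langle\rho-\tau\rangle,\qquad R=\Pi_0(Q).
$$
Path length filters $A$ and grades $R$.

We use three facts from \cite{CBK} (Lemma~2.3, Theorems~2.7 and~1.1). First, $\gr A=R$. Second, every $A$-module $X$ has the standard projective resolution
$$
0\to X\otimes A\to X\otimes E\otimes A\to X\otimes A\to X\to0,
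$$
so $A$ has global dimension at most $2$. Third, $A$ is $2$-Calabi-Yau. Hence, for $X$ finite-dimensional, $P$ finitely generated projective and $Y$ arbitrary,
\begin{equation}\label{CY}
\Hom_A(X,P)=\Ext^1_A(X,P)=0,\qquad \Ext^2_A(X,Y)^*\cong\Hom_A(Y,X).
\end{equation}
The same holds for left modules. For graded $R$-modules, with $X(k)_m=X_{m+k}$, the last formula reads $\Ext^2_R(X,Y)_0^*\cong\Hom_R(Y,X(-2))_0$. Moreover, $\Tor^R_\bullet(X,S)_m$ is the homology of
\begin{equation}\label{K}
X_{m-2}\longrightarrow X_{m-1}\otimes E\longrightarrow X_m ,
\end{equation}
where the first map is $x\mapsto\sum(-1)^a xa\otimes a^*$ and the second is the action. In particular, $\Tor_2^R(X,S)$ is the graded socle of $X$, shifted by $2$.

Let $\CC$ be the Cartan matrix, $\CC_{ij}=2\delta_{ij}-\#\{a\in\bar Q:\ i\to j\}$, and let $\epsilon_i$ be the coordinate vectors. For $\gamma\in\NN^I$ we write $|\gamma|$ for the sum of the coordinates. As $Q$ is not Dynkin, the Perron-Frobenius theorem provides a vector $d$ with all $d_i\ge1$ and $\CC d\le0$.

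\subsection{Quiver varieties}
Fix $i\in I$ and $\bn\in\NN^I$. Let $Q_\infty$ be obtained from $Q$ by adding a vertex $\infty$ and an arrow $b:\infty\to i$, and put $\Pi=\Pi_\lambda(Q_\infty)$ with $\lambda=(-\tau\cdot\bn,\tau)$. A $\Pi$-module $L=\C\oplus V$ of dimension $(1,\bn)$ amounts to a $\Lambda$-module $V$ of dimension $\bn$, a vector $\xi\in Ve_i$ and a linear form $\eta$ on $Ve_i$ (extended by zero to $V$) such that
$$
x(\rho-\tau)=\eta(x)\,\xi\qquad(x\in V).
$$
The relation at $\infty$ follows from this by taking traces. We call $L$ \emph{stable} if $V=\xi\Lambda$. The isomorphism classes of stable modules are the points of a Nakajima variety \cite{N,CB}, which we denote by $\MM_\tau(\bn,i)$. A stable $L$ is simple if and only if it has no nonzero submodule killed by $e_\infty$.

\subsection{Recollement}
As in \cite{BCE}, we identify $A$ with $\Pi/\langle e_\infty\rangle$, put $B=e_\infty\Pi e_\infty$, and consider the functors $j^*L=Le_\infty$ and $j_!=-\otimes_Be_\infty\Pi$. Define
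$$
\Omega(L)=\Ker\,(\,j_!j^*L\to L\,).
$$
This is an $A$-module. If $L$ is simple of dimension $(1,\bn)$, it is the largest $A$-submodule of $j_!j^*L$, so it agrees with the functor of \cite{BCE}.

To make $\Omega$ explicit, let $N(L)$ be the quotient of $e_i\Lambda$ by the submodule generated by the elements $p(\rho-\tau)-\eta(\xi p)e_i$, $p\in e_i\Lambda$. It maps to $V$ by $p\mapsto\xi p$, and $\C\oplus N(L)$ is a $\Pi$-module. A homomorphism from this module to a $\Pi$-module $Y$ is the same as a vector $y\in Ye_\infty$ with $y\,bpb^*=\eta(\xi p)\,y$ for all $p$. Since the elements $bpb^*$ generate $B$, this is the universal property of $j_!j^*L$. Thus
$$
\Omega(L)=\Ker\,(\,N(L)\to V\,).
$$

\subsection{Main theorem}
We call an $A$-module $M$ \emph{thin} if it is isomorphic to a nonzero finitely generated right ideal and every nonzero homomorphism $M\to A$ is injective. Let $\mathcal R_\tau(Q)$ be the set of isomorphism classes of thin modules. Over the Weyl algebra every nonzero right ideal is thin. For extended Dynkin quivers the thin modules are the uniform right ideals (see Section~\ref{Klein}).

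The \emph{branches} at a vertex $i$ are the connected components of the graph $Q\setminus\{i\}$. A branch is a \emph{tail} if it is joined to $i$ by exactly one edge and is
\begin{itemize}
\item a Dynkin diagram of type $A$, or
\item a Dynkin diagram of type $D_m$, $m\ge4$, joined to $i$ at one of its three ends.
\end{itemize}
A vertex is \emph{thin} if it has no tail. If $Q$ has no leaves (vertices of valency one, loops counting twice), all vertices are thin. If $Q$ is extended Dynkin, inspection shows that the thin vertices are the extending ones.

\begin{theorem}\label{T1}
For every connected non-Dynkin quiver $Q$ and every $\tau\in\C^I$, the functor $\Omega$ induces a bijection
$$
\bigsqcup_{i\ \mathrm{thin}}\ \ \bigsqcup_{\bn\in\NN^I}\MM_\tau(\bn,i)\ \stackrel{\sim}{\longrightarrow}\ \mathcal R_\tau(Q).
$$
Under this bijection, simple $\Pi$-modules correspond exactly to projective $A$-modules. No other vertex can be added to the union: if $i$ is not thin, then neither is the module $e_iA$, which is the image of the point $\MM_\tau(0,i)$.
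\end{theorem}

The proof occupies the next two sections.

\section{Filtered Modules}

\subsection{Hulls}
Write $M^\vee=\Hom_A(M,A)$. The following lemma and its proof apply equally to graded $R$-modules.

\begin{lemma}\label{Ldual}
Let $0\to F_1\to F_0\to M\to0$ be a resolution by finitely generated projective modules, and suppose that $X=\Ext^1_A(M,A)$ is finite-dimensional. Then $M^{\vee\vee}$ is finitely generated projective, and $M\to M^{\vee\vee}$ is injective with finite-dimensional cokernel.
\end{lemma}
\begin{proof}
The sequence $0\to M^\vee\to F_0^\vee\to F_1^\vee\to X\to0$ is exact. Comparing it with the standard resolution of $X$, we see that $M^\vee$ is finitely generated projective. Now dualize and use \eqref{CY}.
\end{proof}

A graded $R$-module will be called \emph{admissible} if it is isomorphic to a finitely generated submodule of a graded projective module. Part $(a)$ below contains the graded coherence of $R$, for which see \cite{P,Mi}.

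\begin{lemma}\label{Lhull}
$(a)$ An admissible module $G$ has finite codimension in a finitely generated graded projective module $P$, its \emph{hull}. Any map from $G$ to a finitely generated graded projective module extends uniquely to $P$. We put $\bn(G)=\Dim P/G$.

$(b)$ Admissible modules are closed under kernels, images and extensions.

$(c)$ An exact sequence $0\to G'\to G\to G''\to0$ of admissible modules induces an exact sequence $0\to P'\to P\to P''\to Z\to0$, where $P',P,P''$ are the hulls and $Z$ is finite-dimensional. Moreover,
$$
\bn(G)=\bn(G')+\bn(G'')-\Dim Z .
$$
\end{lemma}
\begin{proof}
$(a)$ Let $G\subset F$ with $F$ finitely generated projective, and put
$$
P=\{x\in F:\ xR_m\subset G\ \text{for}\ m\gg0\}.
$$
Then $F/P$ has zero socle, so $\Tor_1(P,S)=\Tor_2(F/P,S)=0$. Thus $P$ is a direct sum of shifts of modules $e_iR$. Finitely many summands contain $G$. Any other summand would be finite-dimensional, which \eqref{CY} forbids. So $P$ is finitely generated and $P/G$ is finite-dimensional. The extension property follows from \eqref{CY}.

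$(b)$ By $(a)$, an admissible $G$ has a resolution of length one by finitely generated projectives, and $\Ext^1(G,R)=\Ext^2(P/G,R)$ is finite-dimensional. These properties pass to extensions, and by Lemma~\ref{Ldual} they imply admissibility. Images are clearly admissible. They are therefore finitely presented, so kernels are finitely generated.

$(c)$ The kernel of $P'\to P$ is finite-dimensional, hence zero. The kernel of $P\to P''$ contains $P'$ with finite codimension, hence equals $P'$ by \eqref{CY}. The formula follows from the snake lemma.
\end{proof}

Put $[G]=\sum(-1)^p\,\Dim\Tor_p(G,S)$ and $\bw(G)=[P]$; thus $|\bw(G)|$ is the number of indecomposable summands of the hull. The class $[G]$ is additive, and $[X]=\CC\,\Dim X$ for finite-dimensional $X$ by \eqref{K}. Hence
\begin{equation}\label{class}
[G]=\bw(G)-\CC\,\bn(G),\qquad d\cdot[G]\ge|\bw(G)|.
\end{equation}

\subsection{Thin vertices}

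\begin{lemma}\label{Lthin}
If $i$ is thin, every nonzero homogeneous map from $e_iR$ to a finitely generated graded projective module is injective.
\end{lemma}
\begin{proof}
Otherwise Lemma~\ref{Lhull} gives an exact sequence $0\to P'\to e_iR\to P''\to Z\to0$ with $P',P''\ne0$. Then $\gamma=\Dim Z$ satisfies
$$
\CC\gamma=\sigma-\epsilon_i,\qquad \sigma\in\NN^I,\quad|\sigma|\ge2 .
$$
For a branch $D$ at $i$, let $\beta_D\in\NN^D$ count the edges from $i$ to the vertices of $D$. Restricting the equation to $D$ gives $\CC_D\gamma_D=\gamma_i\beta_D+\sigma_D$. If $D$ is not Dynkin, pairing with its Perron-Frobenius vector shows that $\gamma_i=0$ and $\sigma_D=0$. If $D$ is Dynkin, put $\omega_D=\CC_D^{-1}\beta_D$; all its coordinates are positive. The equation at $i$ becomes
\begin{equation}\label{one}
1=\sigma_i+\sum_{D\ \mathrm{Dynkin}}\omega_D\cdot\sigma_D+\Delta .
\end{equation}
Here $\Delta=\sum_{D\ \text{not Dynkin}}\beta_D\cdot\gamma_D$ if $\gamma_i=0$, and $\Delta=\gamma_i\,(\sum_D\beta_D\cdot\omega_D-\CC_{ii})$ if $\gamma_i>0$. In both cases $\Delta\ge0$; in the second, this is because $\CC$ is not positive definite.

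Since $|\sigma|\ge2$, it follows that $\Delta<1$ and that there is a Dynkin branch $D$ with $\sigma_D\neq0$ for which some coordinate of $\omega_D$ is at most $1/2$. The entries of $\CC_D^{-1}$ are at least $2/3$ in type $E$. In type $D$ they are at least $1/2$, with equality only in the rows of the ends. As $D$ is not a tail, it must be of type $A$, with $|\beta_D|\ge2$.

If $\gamma_i=0$, then $\gamma_D=\CC_D^{-1}\sigma_D$ has positive integer coordinates. So $\omega_D\cdot\sigma_D=\beta_D\cdot\gamma_D\ge2$, contrary to \eqref{one}.

Let $\gamma_i>0$. Number the vertices of $D$ by $1,\dots,m-1$, so that $(\CC_D^{-1})_{kl}=k(m-l)/m$ for $k\le l$. The function $\omega_D$ is concave, so we may assume that its minimum is attained at $m-1$. Choose $k\le l$ with $\beta_D\ge\epsilon_k+\epsilon_l$. Then $k+l\le m/2$, and
$$
m\,\beta_D\cdot\omega_D\ \ge\ k(m-k)+l(m-l)+2k(m-l)\ \ge\ 2(m-1)+(m+2)=3m .
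$$
Hence $\Delta\ge1$, again a contradiction.
\end{proof}

\subsection{Admissible filtrations}
Filtrations $\{M_m\}$ of $A$-modules will be ascending, exhaustive, zero for $m\ll0$, and compatible with that of $A$. A filtration is \emph{admissible} if $G=\gr M$ is admissible. We then speak of the hull of $M$ and write $\bn(M)=\bn(G)$.

Suppose that $K\subset G$ is a graded submodule with $G/K$ admissible. The \emph{modification along $K$} is the filtration
$$
M'_m=\{x\in M_m:\ x+M_{m-1}\in K_m\}.
$$
It satisfies $M_{m-1}\subset M'_m\subset M_m$, and there is an exact sequence
\begin{equation}\label{mod}
0\to(G/K)(-1)\to\gr M'\to K\to0 .
\end{equation}
So $M'$ is again admissible, and $[\gr M']=[G]$.

\begin{proposition}\label{Pexist}
An $A$-module $M$ has an admissible filtration if and only if it is isomorphic to a finitely generated submodule of a free module. In that case it satisfies the hypotheses of Lemma~\ref{Ldual}.
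\end{proposition}
\begin{proof}
Given an admissible filtration, lift a resolution of $G$ of length one to a filtered resolution of $M$. This gives $\dim\Ext^1_A(M,A)\le\dim\Ext^1_R(G,R)<\infty$, so Lemma~\ref{Ldual} applies.

Conversely, let $M$ be the image of a map $\phi:F\to A^r$, with $F$ free of finite rank. Shift the standard filtration of $F$ so that $\phi$ is filtered, and define new filtrations by
$$
F^k_m=F_{m+k}\cap\phi^{-1}(A^r_m),\qquad k\ge0 .
$$
Let $G_k$ be the image of $\gr F^k\to R^r$. Up to a shift, $F^{k+1}$ is the modification of $F^k$ along the kernel of this map. By induction all $F^k$ are admissible, with the same class $[\gr F]$. Applying \eqref{class} to the kernel and the image, we get $|\bw(G_k)|\le d\cdot[\gr F]$.

The hulls of the $G_k$ thus form an ascending chain of graded submodules of $R^r$ with a bounded number of generators. The chain is eventually constant in any finite range of degrees, so its union obeys the same bound, and the chain stabilizes. (This is a standard device in the theory of free algebras \cite{Co}.) Then the chain $G_k$ stabilizes too. Its union is $\gr M$ for the filtration induced from $A^r$, which is therefore admissible.
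\end{proof}

\subsection{Envelopes}
The next notion is a version of the $\mathsf A_\infty$-envelopes of \cite{BC}. Let $N$ be a $\Lambda$-module generated by a vector $\xi\in Ne_i$, and suppose that $N(\rho-\tau)\subset\C\xi$. Filter $N$ by $N_m=\xi\Lambda_{\le m}$. Then $\gr N$ is a quotient of $e_iR$, and we call $N$ an \emph{envelope} if $\gr N=e_iR$.

If $M$ is an $A$-submodule of finite codimension in an envelope $N$, then $N/M$ defines a stable module $L$. The natural surjection $N(L)\to N$ is bijective on associated graded modules, so $N=N(L)$ and $M=\Omega(L)$.

\begin{proposition}\label{Penv}
Let $i$ be any vertex.

$(a)$ If $L\in\MM_\tau(\bn,i)$, then $N(L)$ is an envelope. The induced filtration of $\Omega(L)$ is therefore admissible, with hull $e_iR$ and $\bn(\Omega(L))=\bn$.

$(b)$ Every $A$-module $M$ with an admissible filtration with hull $e_iR$ is isomorphic, as a filtered module, to $\Omega(L)$ for a stable $L$, which is unique up to isomorphism.
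\end{proposition}
\begin{proof}
Put $P=e_iR$. For $X=P$, the complex \eqref{K} is exact in all degrees $m\ne0$, and its first map is injective.

$(a)$ It suffices to construct a quotient $N$ of $N(L)$ with $\gr N=P$. Starting from $N_{-1}=0$ and $N_0=\C\xi$, we build $S$-modules $N_m\supset N_{m-1}$ with $N_m/N_{m-1}=P_m$, together with action maps $N_{m-1}\otimes E\to N_m$ and compatible maps $N_m\to V$, $x\mapsto\bar x$. We require that $x(\rho-\tau)=\eta(\bar x)\xi$ for $x\in N_{m-2}$.

Given $N_m$, let $W$ be the pushout of $N_m\leftarrow N_{m-1}\otimes E\to N_m\otimes E$. It contains $N_m$ with quotient $P_m\otimes E$. The map
$$
N_{m-1}\to W,\qquad x\mapsto\sum(-1)^axa\otimes a^*-x\tau-\eta(\bar x)\xi ,
$$
vanishes on $N_{m-2}$ and induces the injection $P_{m-1}\to P_m\otimes E$ of \eqref{K}. Its cokernel $N_{m+1}$ therefore contains $N_m$ with quotient $P_{m+1}$, and it maps to $V$. Take $N=\bigcup N_m$.

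$(b)$ For $m\gg0$ put $T_m=M/M_m$. The projections $z$ and the arrows $a$ give maps $T_m\to T_{m+1}$, written on the right, with two properties:
\begin{itemize}
\item[(i)] $za=az$ and $\rho=\tau z^2$;
\item[(ii)] $z:T_m\to T_{m+1}$ is onto with kernel $P_{m+1}$, and the arrows act on these kernels as they do in $P$.
\end{itemize}
We extend this system downwards to all $m\ge-2$. Let $T_m$ consist of the families $(t,(t_a)_{a\in\bar Q})$ of elements of $T_{m+1}$, with $t_a$ lying at the head of $a$, such that
$$
t_az=ta,\qquad\sum(-1)^at_aa^*=t\tau z .
$$
The maps $z$ and $a$ send such a family to $t$ and $t_a$. Then (i) holds by construction, and the kernel of $z$ is $P_{m+1}$ by the exactness of \eqref{K} in degree $m+3$. To see that $z$ is onto, take $t\in T_{m+1}$ and choose any $t_a$ with $t_az=ta$. The error in the second equation is killed by $z$, so it lies in $P_{m+3}$. Since $P_{m+2}\otimes E\to P_{m+3}$ is onto, we can remove it by correcting the $t_a$.

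As $P_{-1}=0$, the map $z:T_{-2}\to T_{-1}$ is bijective. Put $N=T_{-1}$, with the action $x\cdot a=xz^{-1}a$ and the filtration $N_m=\Ker\,z^{m+1}$. By (i), $N\cdot(\rho-\tau)$ is killed by $z$, so it lies in $N_0=P_0$. By (ii), $\gr N=P$. Thus $N$ is an envelope.

Now let $N'$ be either $M$ or an envelope containing $M$ with finite codimension and inducing its filtration. For $m\gg0$ we have $N'/N'_m=T_m$. The formula $x\mapsto(xz,(xa))$ extends these identifications to maps $N'/N'_m\to T_m$ for all $m\geq -2$, commuting with $z$ and the arrows. For $m=-1$ we get a filtered $\Lambda$-linear map $N'\to N$. Its associated graded map is bijective in large degrees, hence injective, because $\gr N'$ has zero socle. For $N'=M$ this embeds $M$ in $N$ with finite codimension and the induced filtration, which proves existence. For an envelope $N'$ it gives an isomorphism $N'\cong N$ fixing $M$, which proves uniqueness.
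\end{proof}

\section{Proof of the Main Theorem}

\subsection{Rays}
Let $M$ be an $A$-module with an admissible filtration with hull $P$. Suppose we are given an exact sequence
\begin{equation}\label{seq}
0\to P'\to P\stackrel{\pi_0}{\longrightarrow}P''\to Z\to0 ,
\end{equation}
where $P',P''$ are nonzero finitely generated graded projective modules and $Z$ is finite-dimensional. We define filtrations $M^j$ of $M$ with hulls $P^j$, starting from the given one, $M^0$.

Assume that $\pi_{j-1}:P^{j-1}\to P''(1-j)$ has been defined. Let $M^j$ be the modification of $M^{j-1}$ along $K^{j-1}=\gr M^{j-1}\cap\Ker\,\pi_{j-1}$. By \eqref{mod} and Lemma~\ref{Lhull}$(c)$, there is an exact sequence
\begin{equation}\label{step}
0\to P''(-j)\to P^j\to P'\to Z^j\to0 .
\end{equation}
If $Z^j\ne0$, we say that the $j$-th step is \emph{obstructed}, and stop. Otherwise \eqref{step} splits. We then choose a retraction $\pi_j:P^j\to P''(-j)$, identify its kernel with $P'$, and continue. A sequence of such choices $\pi_1,\dots,\pi_j$ is called a \emph{ray of length $j$} along \eqref{seq}. By Lemma~\ref{Lhull}$(c)$, whenever $M^j$ is defined and $j\geq1$,
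\begin{equation}\label{drop}
\bn(M^j)=\bn(M)+\Dim Z-\Dim Z^j .
\end{equation}

\begin{lemma}\label{Lray}
An infinite ray determines a submodule $U\subset M$, with the filtration induced from $M$, such that:
\begin{itemize}
\item[$(a)$] $\gr U$ has finite codimension in $P'$, and $\bn(U)\le\bn(M)+\Dim Z$;
\item[$(b)$] $M/U$ is nonzero and embeds in a free module;
\item[$(c)$] for each $j$, we have $M^{j+1}_m=U_m+M^j_{m-1}$ for $m\gg0$.
\end{itemize}
In particular, $M$ is not thin. If $M$ is projective, so is $U$.
\end{lemma}
\begin{proof}
We have $K^j_m=M^{j+1}_m/M^j_{m-1}$. The natural map $K^j\to K^{j-1}$ is injective, because $\pi_j$ is a retraction. So the $K^j$ form a descending chain in $P'$. By \eqref{drop}, $\Dim P'/K^j\le\bn(M^j)=\bn(M)+\Dim Z$ for $j\geq1$. Hence the chain stabilizes, say at $K^l$.

Put $U_m=\bigcap_jM^j_m$ and $U=\bigcup U_m$. Since $M_m$ is finite-dimensional, $U_m=M^j_m$ for $j\gg0$. Thus $\gr U=K^l$, and this maps injectively to $\gr M^j$ for every $j$. This gives $(a)$ and $(c)$, and shows that the filtration of $U$ is induced by each $M^j$. The filtration $M^l$ induces one on $M/U$ whose associated graded module is $\pi_l(\gr M^l)$. This is admissible and nonzero, so $(b)$ follows from Proposition~\ref{Pexist}.

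By $(b)$, some nonzero map $M\to A$ kills $U\neq0$. If $M$ is projective, then $U$ is the kernel of a map between projective modules, so it is projective.
\end{proof}

\subsection{Tails}\label{Stail}
Let $D$ be a tail at $i$, let $p\in D$ be the neighbour of $i$, and let $h$ be the Coxeter number of $D$. Choose an end $s'$ of $D$. In type $A$ any end will do. In type $D$ we require that $s'\ne p$ and that one of $p,s'$ be the end of a longest arm. Put $Z=e_{s'}\Pi_0(D)$ and $\gamma=\Dim Z$.

We recall the structure of Dynkin preprojective algebras (see \cite{BBK}). The algebra $\Pi_0(D)$ vanishes in degrees greater than $h-2$. The module $Z$ has a simple socle, lying in degree $h-2$ at the vertex $s$ obtained from $s'$ by the opposition involution, and $\gamma=\CC_D^{-1}(\epsilon_s+\epsilon_{s'})$. In type $A$, $s$ is the opposite end and $\gamma=(1,\dots,1)$. In both types $s$ is a minuscule vertex, $\gamma_p=1$, and the distances $k=\mathrm{dist}(i,s)$ and $k'=\mathrm{dist}(s',i)$ satisfy $k+k'=h$.

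Regard $Z$ as an $R$-module and apply \eqref{K}. Since $Z$ is projective over $\Pi_0(D)$, the group $\Tor_1^R(Z,S)$ vanishes at the vertices of $D$. At $i$ it is $Ze_p$, which is spanned by the shortest path from $s'$ to $p$. So the minimal resolution of $Z(k')$ is
\begin{equation}\label{tail}
0\to P'=e_sR(-k)\to e_iR\to P''=e_{s'}R(k')\to Z(k')\to0 .
\end{equation}

\begin{lemma}\label{Ldeep}
Suppose that a ray along \eqref{tail} is obstructed at a step $j>2h+1$, and put $\gamma'=\Dim Z^j$. Then $\gamma'_i>0$. If $D$ is of type $A$, then also $\gamma'\ge\gamma$.
\end{lemma}
\begin{proof}
By \eqref{step}, $Z^j$ is generated at $s$ in degree $k$, and its socle lies at $s'$ in degree $j-k'-2$. These degrees differ by $j-h-2\ge h$. So $Z^j$ is not a $\Pi_0(D)$-module, which forces $Z^je_i\ne0$. The support of $Z^j$ contains a path from $s$ to $s'$, and in type $A$ such a path visits every vertex of $D$.
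\end{proof}

\begin{proposition}\label{Ptail}
Every $A$-module $M$ with an admissible filtration with hull $e_iR$ has a ray of length $2h+1$ along \eqref{tail}.
\end{proposition}
\begin{proof}
We degenerate $M$ to $G=\gr M$, and show that the rays over the line of degeneration form a scheme of dimension at least one whose special fibre is a point.

\emph{Step 1: the family.} Let $\mathcal M=\bigoplus_lM_lu^l\subset M[u,u^{-1}]$, with an arrow $a$ acting as $au$. Then $\rho$ acts as $u^2\tau$. The filtration $\mathcal M_m=\sum_{l\le m}M_lu^l\C[u]$ has $\gr\mathcal M=G[u]$. The fibre at $u=c\ne0$ is the filtered module $M$ with the arrows rescaled, so it has the same rays as $M$. The fibre at $u=0$ is the $R$-module $G$, filtered by degree.

\emph{Step 2: choices and obstructions.} Let $1\le j\le2h+1$ and $Y=P''(-j)$. For $l\gg0$, the graded form of \eqref{CY} gives
\begin{align*}
H_j&:=\Hom_R(P'_{\ge l},Y_{\ge l})_0=\Hom_R(P',Y)_0=e_{s'}R_{h-j}e_s ,\\
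O_j&:=\Ext^1_R(P'_{\ge l},Y_{\ge l})_0=\Ext^2_R(P'/P'_{\ge l},Y)_0=(e_sR_{j-h-2}e_{s'})^* .
\end{align*}
As $j$ varies, both $h-j$ and $j-h-2$ take each of the values $0,\dots,h-1$ once, and are negative otherwise. The anti-involution $a\mapsto a^*$ of $R$ therefore shows that
\begin{equation}\label{count}
\sum_{j=1}^{2h+1}\dim H_j=\sum_{j=1}^{2h+1}\dim O_j .
\end{equation}

\emph{Step 3: the scheme of rays.} We carry out the construction of rays in large degrees over a base. This produces affine schemes $X_j$ over $X_0=\mathrm{Spec}\,\C[u]$. Suppose that over $\mathcal O=\C[X_{j-1}]$ we have, in large degrees, a filtration $\mathcal M^{j-1}$ of $\mathcal M\otimes_{\C[u]}\mathcal O$ and a surjection $\gr\mathcal M^{j-1}\to P''(1-j)\otimes_\C\mathcal O$ with kernel $P'\otimes_\C\mathcal O$. For $j=1$ these are given by $\pi_0$. The modification $\mathcal M^j$ along the kernel yields, for $l\gg0$, an extension
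$$
0\to Y_{\ge l}\otimes_\C\mathcal O\to(\gr\mathcal M^j)_{\ge l}\to P'_{\ge l}\otimes_\C\mathcal O\to0 .
$$
All its terms are projective over $\mathcal O$, so the construction commutes with base change. The class of the extension lies in $O_j\otimes_\C\mathcal O$. Let $X'\subset X_{j-1}$ be its zero scheme, which is defined by $\dim O_j$ equations. Over $X'$ the extension splits, and after fixing one retraction we can parametrize all retractions by $H_j$. Put $X_j=X'\times H_j$, with the universal retraction.

By Lemma~\ref{Lhull}$(a)$, a retraction defined in large degrees extends uniquely to the hulls. So the closed points of $X=X_{2h+1}$ over $u=c$ are exactly the rays of length $2h+1$ of the fibre of $\mathcal M$ at $c$. By \eqref{count} and Krull's principal ideal theorem, every irreducible component of $X$ has dimension at least one. It now suffices to show that $X$ has exactly one closed point over $u=0$: a component through this point must then contain a point with $u\ne0$.

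\emph{Step 4: the special fibre.} The construction uses only the quotients $\mathcal M_m/\mathcal M_{m-2h-2}$ for $m\gg0$. Over $u=0$ we may therefore replace $G$ by $P=e_iR$, filtered by degree and regarded as a module over $A=R$. One ray is given by the filtrations $P'_{\le m}+P_{\le m-j}$.

Consider any ray of length $2h+1$ for $P$, and prolong it as far as possible. We have $\bn(P)=0$ and $\gamma_i=0$. By \eqref{drop} and Lemma~\ref{Ldeep}, an obstructed step would make the $i$-th coordinate of $\bn$ negative. So the ray becomes infinite. Lemma~\ref{Lray} gives a projective submodule $U\subset P$ with $\bn(U)\le\gamma$; in particular $\bn(U)$ is supported on $D$. As $U$ is projective over $R$, its filtered resolution splits, and
$$
\epsilon_s-\CC\,\bn(U)=[\gr U]=\Dim(U\otimes_RS)\ge0 .
$$
Restricted to $D$, this says that the fundamental weight at $s$ remains dominant after the sum of simple roots $\bn(U)$ is subtracted. That weight is minuscule, so $\bn(U)=0$ and $\gr U=P'$.

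Thus $U$ is generated by an element of $e_iRe_s$ whose leading term is the generator of $P'$, of degree $k$. There are no paths from $i$ to $s$ of length less than $k$, so $U=P'$. By Lemma~\ref{Lray}$(c)$, $U$ determines the filtrations of the ray in large degrees. It therefore determines the kernels of the retractions, and hence the ray.
\end{proof}

\subsection{Minimal filtrations}
For each vertex $i$ that is not thin, fix a tail $D(i)$. We take it of type $A$ if possible, and otherwise of type $D$ with the fewest vertices. Let $J$ be the set of vertices of the second kind.

\begin{lemma}\label{Lorder}
There is a total order on $I$ in which every $i\in J$ is greater than all vertices of $D(i)$.
\end{lemma}
\begin{proof}
Put the vertices outside $J$ first, and order $J$ by the size of $D(i)$. We must check that $D(i')$ is smaller than $D(i)$ whenever $i,i'\in J$ and $i'\in D(i)$.

If $i'$ is not a leaf of $Q$, it has a branch properly contained in $D(i)$. This branch is a tail, since $D(i)$ has only one trivalent vertex. So the claim holds.

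If $i'$ is a leaf, then $Q\setminus\{i'\}$ is a tail of type $D$. As $Q$ is not Dynkin, it is a star with three arms having $1$, $2$ and at least $5$ vertices, and $i'$ is the end of the second arm. The end of the third arm is thin, and all remaining vertices have a tail of type $A$. So $J=\{i'\}$, contradicting $i\ne i'$.
\end{proof}

Order $\NN^I$ lexicographically, comparing the greatest vertex first. This is a well-ordering compatible with addition. An admissible filtration of $M$ is \emph{minimal} if $\bn(M)$ is least possible in this order.

\begin{proposition}\label{Pmin}
Let $M\ne0$ have a minimal filtration with hull $P$.

$(a)$ If $P=P'\oplus P''$ with $P',P''\neq0$, there is an infinite ray along the projection $P\to P''$.

$(b)$ If $P=e_iR$ and $i$ is not thin, there is an infinite ray along \eqref{tail}, for $D=D(i)$.
\end{proposition}
\begin{proof}
In $(a)$ we have $Z=0$, so by \eqref{drop} an obstructed step would decrease $\bn(M)$. In $(b)$, prolong the ray of Proposition~\ref{Ptail}. An obstructed step would replace $\bn(M)$ by $\bn(M)+\gamma-\gamma'$. By Lemmas~\ref{Ldeep} and~\ref{Lorder}, $\gamma'$ is lexicographically greater than $\gamma$, so this too contradicts minimality.
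\end{proof}

\subsection{Proof of Theorem~\ref{T1}}
Let $L\in\MM_\tau(\bn,i)$ with $i$ thin, and filter $M=\Omega(L)$ as in Proposition~\ref{Penv}. Let $f:M\to M'$ be a nonzero map to a module with an admissible filtration. Take the least integer $k$ such that $f(M_m)\subset M'_{m+k}$ for all $m$. Then $\gr f$ is nonzero. It extends to the hulls, so it is injective by Lemma~\ref{Lthin}. (For the Weyl algebra and in the extended Dynkin case, this use of leading terms goes back to \cite{BW1,BGK}.)

Taking $M'=A$, we see that $f$ is injective. By Proposition~\ref{Pexist} such a map exists, so $M$ is thin.

Next let $f$ be an isomorphism onto $M'=\Omega(L')$, where $L'$ is framed at $i'$. The injectivity of $\gr f$ means that $f(M_m)=M'_{m+k}$ for all $m$. Comparing hulls gives $i'=i$ and $k=0$, and then $L'\cong L$ by Proposition~\ref{Penv}$(b)$. So the map in the theorem is injective.

Conversely, let $M$ be thin. By Proposition~\ref{Pexist} it has a minimal filtration, and by Lemma~\ref{Lray} it has no infinite ray. By Proposition~\ref{Pmin}, after a shift, its hull is $e_iR$ with $i$ thin. Proposition~\ref{Penv}$(b)$ now gives $M\cong\Omega(L)$, so the map is surjective. If $i$ is not thin, the standard filtration of $e_iA$ is minimal, and the same argument shows that $e_iA$ is not thin.

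It remains to compare projectivity with simplicity. Suppose that $M=\Omega(L)$ is projective; here the framing vertex may be arbitrary. Let $X\subset L$ be a submodule killed by $e_\infty$. Its preimage in $N(L)$ is an $A$-module extension of $X$ by $M$, which splits by \eqref{CY}. But $\gr N(L)=e_iR$ has no nonzero finite-dimensional submodules. So $X=0$ and $L$ is simple.

Finally, let $M=\Omega(L)$ be any thin module. By Lemma~\ref{Ldual}, it has finite codimension in the projective module $M^{\vee\vee}$. By \eqref{CY}, a nonzero map $M^{\vee\vee}\to A$ is nonzero on $M$. Its kernel therefore meets $M$ trivially, so it is finite-dimensional, hence zero. Thus $M^{\vee\vee}$ is thin, and $M^{\vee\vee}=\Omega(L')$ with $L'$ simple. Now $M$ has finite codimension in the envelope $N(L')$, so by injectivity $L$ is the stable module defined by $N(L')/M$. It follows that
\begin{equation}\label{double}
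M^{\vee\vee}/M\ \text{ is the largest submodule of $L$ killed by $e_\infty$.}
\end{equation}
If $L$ is simple, then $M=M^{\vee\vee}$ is projective. \qed

\section{Applications}

\subsection{Projective modules}

\begin{lemma}\label{Lsplit}
Let $M$ be a projective module with a minimal filtration with hull $P$. For every nonzero graded direct summand $P'$ of $P$ there is a projective submodule $U'\subset M$ such that $\gr U'$ has finite codimension in $P'$. If $P=P'\oplus P''$, then $M=U'\oplus U''$ as filtered modules, for any such $U'$ and $U''$.
\end{lemma}
\begin{proof}
The first claim follows from Proposition~\ref{Pmin}$(a)$ and Lemma~\ref{Lray}. The map $U'\oplus U''\to M$ is injective with finite-dimensional cokernel on associated graded modules. So it is a strict injection with finite-dimensional cokernel. By \eqref{CY} the cokernel splits off, and hence is zero.
\end{proof}

\begin{theorem}\label{T2}
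$(a)$ For any $\tau$, every finitely generated projective $A$-module is a direct sum of modules $\Omega(L)$, with each $L$ a simple module in some $\MM_\tau(\bn,i)$.

$(b)$ Suppose that $\tau$ is regular or that $Q$ has no leaves. Then $\Omega$ induces a bijection between the simple modules in $\bigsqcup_{i\ \mathrm{thin}}\bigsqcup_{\bn}\MM_\tau(\bn,i)$ and the isomorphism classes of indecomposable finitely generated projective $A$-modules.
\end{theorem}
\begin{proof}
$(a)$ Choose a minimal filtration. By Lemma~\ref{Lsplit} and induction on $|\bw|$, the module is a direct sum of modules whose hulls are shifts of the $e_iR$. Each of these is $\Omega(L)$ by Proposition~\ref{Penv}, and we saw above that $L$ is then simple.

$(b)$ Thin modules are indecomposable. So by Theorem~\ref{T1} it suffices to show that an indecomposable projective $M$ is thin. If $Q$ has no leaves, this follows from $(a)$, since all vertices are thin. Let $\tau$ be regular. The dimension vector of a finite-dimensional simple $A$-module would be a root orthogonal to $\tau$ (\cite{CB}, Theorem~1.2), so there are no such modules. By Proposition~\ref{Pexist} and Lemma~\ref{Ldual}, all finitely generated right ideals are then projective. Hence a nonzero map $M\to A$ splits over its image, and so is injective.
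\end{proof}

\subsection{Quivers with one vertex}

\begin{theorem}\label{T3}
Let $g\ge1$, $\tau\in\C$ and $A=\C\langle x_1,y_1,\dots,x_g,y_g\rangle/\langle\sum[x_k,y_k]-\tau\rangle$. Then $\Omega$ induces a bijection between the isomorphism classes of simple $\Pi$-modules of dimension $(1,n)$, $n\ge1$, and those of non-free finitely generated projective $A$-modules.
\end{theorem}
\begin{proof}
The case $n=0$ corresponds to $A$ itself. By Theorem~\ref{T2}$(b)$, we need only show that a projective module $M$ is free if it has a minimal filtration with decomposable hull $P=P'\oplus P''$. Write $M=U'\oplus U''$ as in Lemma~\ref{Lsplit}, and put $G'=\gr U'$ and $G''=\gr U''$.

Every homogeneous map $\phi:P'\to P''$ is the symbol of a map $U'\to U''$. Indeed, shifting the filtration of $U''$ preserves minimality, so we may assume that $\phi$ has degree $0$. Applied to the graph of $\phi$, Lemma~\ref{Lsplit} gives a filtered complement to $U''$. This complement is the graph of the required map.

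Let $0\to F_1\to F_0\to U'\to0$ be a filtered resolution lifting one of $G'$. The map $\Hom(F_0,U'')\to\Hom(F_1,U'')$ is onto, because $U'$ is projective. If a preimage of an element has larger degree than that element, its symbol lies in $\Hom(G',G'')$. By the previous paragraph we can then lower its degree. So the associated graded map is onto as well, and
$$
0=\Ext^1_R(G',G'')=\Ext^2_R(P'/G',G'') .
$$
By \eqref{CY}, $\Hom_R(G'',P'/G')=0$. Up to shift there is only one graded simple $R$-module, so this forces $G'=P'$. By symmetry $G''=P''$. Thus $\gr M$ is free, and so is $M$.
\end{proof}

\begin{remark}
For $g=1$ we recover two known results. If $\tau\ne0$, non-free projective modules over the Weyl algebra are ideals \cite{We}. If $\tau=0$, projective $\C[x,y]$-modules are free \cite{Se}. The analogue of the second result fails for $g\ge2$. Let $x_1$ and $y_1$ act on $\C^2$ by the matrix units $E_{11}$ and $E_{12}$, let $x_2$ act by $E_{21}$, and let the other generators act by zero. Then $\rho$ has rank one, and we get a simple $\Pi$-module of dimension $(1,2)$. So the graded algebra $R$ has a non-free projective module.
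\end{remark}

\subsection{Deformations of Kleinian singularities}\label{Klein}
Let $Q$ be the McKay quiver of a finite subgroup $\Gamma\subset\mathtt{SL}(2,\C)$, and let $0$ be the vertex of the trivial representation. The thin vertices correspond to the one-dimensional representations of $\Gamma$. By \cite{CBH}, $A$ is a prime Noetherian ring, and $O_\tau(\Gamma)=e_0Ae_0$ is a Noetherian domain deforming $\C[x,y]^\Gamma$.

It follows that $e_0A$ is uniform. Uniform right ideals of a prime Noetherian ring are thin. Conversely, by primeness a thin module has a nonzero map to $e_0A$, which must be injective. So the thin modules are, up to isomorphism, the nonzero submodules of $e_0A$, and Theorem~\ref{T1} classifies the uniform right ideals of $A$.

For non-regular $\tau$ the algebras $A$ and $O_\tau(\Gamma)$ need not be Morita equivalent. Nevertheless we have the following result.

\begin{theorem}\label{T4}
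Let $\Gamma$ and $\tau$ be arbitrary. The map $L\mapsto\Omega(L)e_0$ is a bijection from the set of those
$$
L\in\bigsqcup_{i\ \mathrm{extending}}\ \bigsqcup_{\bn}\MM_\tau(\bn,i)
$$
which have no nonzero submodule killed by $e_0+e_\infty$, onto the set of isomorphism classes of nonzero right ideals of $O_\tau(\Gamma)$. The ideal is reflexive if and only if $L$ is simple.
\end{theorem}
\begin{proof}
Write $O=O_\tau(\Gamma)$. The algebra $A/Ae_0A$ is a deformed preprojective algebra of Dynkin type (or zero), so it is finite-dimensional. Call an $A$-module $M$ \emph{closed} if $\Hom(X,M)=\Ext^1(X,M)=0$ for all simple $X$ with $Xe_0=0$. By the theory of quotient categories \cite{Ga}, $M\mapsto Me_0$ is an equivalence from the closed modules to $\Mod(O)$, with left exact inverse $\Hom_O(Ae_0,-)$. Finitely generated projective modules are closed by \eqref{CY}. Hence the ideal classes of $O$ correspond to the classes of closed thin modules.

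For a thin module $M=\Omega(L)$ and a finite-dimensional $A$-module $X$, we get from \eqref{CY} and \eqref{double}
$$
\Ext^1_A(X,M)=\Hom_A(X,M^{\vee\vee}/M)=\Hom_\Pi(X,L).
$$
So $M$ is closed exactly when $L$ satisfies the stated condition, and the first claim follows from Theorem~\ref{T1}.

For closed $M$ we have $\Hom_O(Me_0,O)=\Hom_A(M,e_0A)=e_0M^\vee$. Repeating this for left modules, we find that the double dual of $Me_0$ is $M^{\vee\vee}e_0$. Thus $Me_0$ is reflexive if and only if $M=M^{\vee\vee}$, that is, if and only if $L$ is simple.
\end{proof}

\begin{remark}
For regular $\tau$ every stable module is simple, and Theorem~\ref{T4} reduces to the classification of \cite{BGK}. For $\tau=0$ it is the familiar relation between ideals and Quot schemes of the singularity (see \cite{GG} and the references there).
\end{remark}

\begin{remark}
As in the earlier work, our correspondences are bijections of sets. We have not determined the fibres of $\Omega$ at vertices that are not thin. Nor, outside Theorem~\ref{T3}, have we decided when two direct sums as in Theorem~\ref{T2}$(a)$ are isomorphic. Some hypothesis is needed in Theorem~\ref{T2}$(b)$: for $\tau=0$ the module $e_iR$ is indecomposable for every vertex $i$, thin or not.
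\end{remark}

\end{document}
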